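\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bdy}{\partial}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Two Rotations of Large Order]{Kleinian Groups Generated by Two Rotations of Large Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

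\begin{abstract}
Let $\Gamma$ be a non-elementary Kleinian group, of finite or infinite covolume, generated by two rotations of order at least $11$. We prove that $\Gamma$ is a free product of cyclic groups, or comes from a two-bridge link group or a Heckoid group by giving the meridians finite order, or is the rotation subgroup of a Coxeter group $[3,p]$, $[3,3,p]$ or $[3,p,3]$ with $p$ odd. We also determine the pairs of primitive rotations that generate $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\PSL(\CC)$ be a non-elementary discrete group generated by two rotations $a$ and $b$. A rotation is {\em primitive} if no non-trivial element of $\Gamma$ rotates about the same axis through a smaller angle. We can always replace $a$ and $b$ by primitive rotations. The half-turn that fixes their common perpendicular pointwise inverts both generators, and so acts on $\HH/\Gamma$ much as a strong inversion acts on a knot.

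For two {\em parabolic} generators, the non-free groups are known. They are the hyperbolic two-bridge link groups and the Heckoid groups. Adams proved this for torsion-free lattices \cite{adams2}; the general case was announced by Agol and proved in \cite{aopsy, alss}. The corresponding problem for rotations is basic to the enumeration of thin and arithmetic groups in \cite{ems}. Martin and Schillewaert recently solved it when both orders are even \cite{ms}. They lower both orders to $2$ and obtain a dihedral quotient, which does not exist when an order is odd. They also show that the expected answer is false for the orders $(3,4)$ and $(3,5)$.

We solve the problem whenever both orders are at least $11$, with no condition on parity or covolume. Odd orders contribute exactly three additional families. To describe them, let $J_t$ be the group generated by
\begin{equation}\label{matrices}
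\alpha=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}1+t&-t^2\\1&1-t\end{pmatrix},\qquad
\mu=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\end{equation}
(Heckoid groups are reviewed in Section \ref{2bridge}.)

\begin{theorem}\label{main}
Let $\Gamma$ be a non-elementary Kleinian group generated by primitive rotations $a,b$ of orders $p,q\ge 11$. Then either $\Gamma=\gen a*\gen b$, or there is an isomorphism
$$\Gamma\cong J/\nc{\alpha^p,\beta^q},\qquad a\mapsto\alpha^{\pm1},\quad b\mapsto\beta^{\pm1},$$
where one of the following holds.
\begin{enumerate}
\item $J$ is a hyperbolic two-bridge link group and $\alpha,\beta$ are its upper or lower meridians, or $J$ is a Heckoid group and $\alpha,\beta$ are its upper meridians. If $\alpha$ and $\beta$ belong to the same cusp, then $p=q$.
\item $p=q$ is odd, and $J=J_t$ for $t=2$, $1+i$, or $(1+i\sqrt7)/2$. Here $\Gamma$ is the rotation subgroup of the Coxeter group $[3,p]$, $[3,3,p]$, or $[3,p,3]$, respectively.
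\end{enumerate}
Conversely, all of these groups and generating pairs occur.
\end{theorem}

We do not expect the bound $11$ to be sharp, and we do not classify the groups with a generator of smaller order. The first family in (2) was found by Knapp \cite{knapp}. The second has real trace parameters, and so belongs to the class treated by Klimenko and Kopteva \cite{kk}. We know of no earlier appearance of the third generating pair.

Our starting point is Futer's theorem that an unknotting tunnel fixed pointwise by a strong inversion is the upper or lower tunnel of a two-bridge knot \cite{futer}. The common perpendicular of our axes is also fixed pointwise by an involution, though we do not know beforehand that it is a tunnel. Such an arc is geodesic in every invariant hyperbolic structure, as Adams observed \cite{adams1}. This lets us follow it when the two axes are drilled out, and keeps it away from all horoballs other than those at its ends. An area count then shows that refilling the axes creates no unexpected relations. As in \cite{futer}, the remaining topology is handled by the equivariant loop theorem and Smith theory.

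The area count is modeled on the $6$-theorem of Agol and Lackenby \cite{agol6, lackenby}. For sufficiently long fillings, results of this type are due to Agol, Groves and Manning \cite{agm}. Their bounds depend on the groups involved, whereas we need a single bound for all groups.

\section{Axes and Involutions}

\begin{notation}
Throughout, $\Gamma=\gen{a,b}$ satisfies the hypotheses of Theorem \ref{main} and is not the free product $\gen a*\gen b$. We write $\tau$ for the common perpendicular of the two axes, and $\psi$ for the half-turn that fixes $\tau$ pointwise. Thus $\Gamma$ has index at most $2$ in $\hat\Gamma=\gen{\Gamma,\psi}$. Let $\cA$ be the union of all $\Gamma$-translates of the two axes.
\end{notation}

A discrete group that fixes a point of $\HH\cup\bdy\HH$ has at most one rotation axis of order $7$ or more. Hence the lines of $\cA$ are disjoint, even at infinity. By \cite[Section 2]{ms}, which applies to generators of any order, $\Gamma$ is geometrically finite and its conformal boundary consists of {\em turnovers}: spheres with three cone points or punctures. So the boundary of its convex core is empty or totally geodesic.

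\begin{lemma}\label{arc}
The interior of $\tau$ is disjoint from $\cA$.
\end{lemma}

\begin{proof}
Suppose that a line of $\cA$, with primitive rotation $c$, meets $\tau$ at an interior point $y$. For a rotation $g$ of order $n$, put $s_g=\sin(\pi/n)$. Let $l$ be the distance between the axes of $a$ and $c$. J{\o}rgensen's inequality \cite{jorgensen} gives $4s_a^2+4s_a^2s_c^2\cosh^2 l\ge1$. Since $s_a,s_c<0.29$, it follows that $\cosh l>1/s_a$.

Let $\Pi$ be the plane perpendicular to $\tau$ at $y$. A plane at distance $l$ from an axis subtends an angle $2\arcsin(1/\cosh l)$ around it. So every non-trivial power of $a$ moves the half-space beyond $\Pi$ off itself. The same holds for $b$ and the opposite half-space. By ping-pong, $\Gamma=\gen a*\gen b$, a contradiction.
\end{proof}

Let $Y$ be the universal cover of $\HH\setminus\cA$, with deck group $N$. Let $G$ and $\hat G$ be the groups of all lifts of elements of $\Gamma$ and $\hat\Gamma$, so that $G/N=\Gamma$. Choose disjoint, equivariant tubular neighborhoods of the lines of $\cA$, and call the components of their preimage in $Y$ {\em tubes}. Each tube has a {\em meridian} $\mu\in G$, defined up to inversion, which lifts the primitive rotation and turns the tube through the same angle. If that rotation has order $n$, then $\nu=\mu^n$ generates the stabilizer of the tube in $N$. These elements $\nu$ generate $N$.

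\begin{lemma}\label{drill}
$\hat G$ embeds as a discrete subgroup of $\PSL(\CC)$, so that the meridians are parabolic and distinct tubes determine distinct fixed points. The image preserves a plane or lies in a lattice, and $N$ is torsion-free.
\end{lemma}

\begin{proof}
If $\Gamma$ preserves a plane $\Pi$, uniformize $\Pi\setminus\cA$. If $\Gamma$ is a lattice, choose a torsion-free normal subgroup $\Gamma_0$ of finite index in $\hat\Gamma$. Then $\cA/\Gamma_0$ is a geodesic link, whose complement is hyperbolic \cite{kojima, sakai}. By Mostow--Prasad rigidity, its holonomy extends to $\hat G$. The kernel is finite and normal, so it maps trivially to $\hat\Gamma$. It therefore lies in the group of the link complement, and is trivial.

In the remaining case, enlarge $\hat\Gamma$ to a lattice by adding the reflections in the boundary planes of its convex hull. The lines of $\cA$ cross these planes at right angles. Apply the preceding argument to this lattice and the orbit of $\cA$. Folding along the planes retracts the resulting group onto $\hat G$ and its tubes onto those of $\hat G$, so the conclusions pass to $\hat G$.
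\end{proof}

\begin{notation}
Identify $\hat G$ with its image. Let $\cP\subset\bdy\HH$ be the set of fixed points of meridians, and write $\mu_x$ and $\nu_x$ for the elements attached to $x\in\cP$. By Lemma \ref{arc}, the interior of $\tau$ lifts to an arc in $Y$ joining two tubes. Let $\alpha$ and $\beta$ be their meridians, with fixed points $x_\alpha$ and $x_\beta$, and put $H=\gen{\alpha,\beta}$. Then $G=NH$. Let $C$ be the convex hull of the limit set of $H$.
\end{notation}

The lift $\tilde\psi\in\hat G$ that fixes this arc pointwise inverts $\alpha$ and $\beta$. In the new hyperbolic structure it is therefore the half-turn about the geodesic $\tilde\tau$ from $x_\alpha$ to $x_\beta$.

\begin{define}
A {\em horoball system} is a $\hat G$-invariant family of disjoint open horoballs $B_x$, centered at the points $x\in\cP$, such that $\mu_x$ translates $\bdy B_x$ by Euclidean distance at least $1$. In the {\em standard} system, this distance is exactly $1$.
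\end{define}

The standard horoballs are disjoint by Shimizu's lemma. When discussing a single $x\in\cP$, we use upper half-space coordinates $(z,h)$ in which $B_x=\{h>1\}$. Parabolics that fix $x$ are then vectors in $\CC$, and $|\nu_x|\ge11$.

\section{Two-Bridge Links and Heckoid Groups}\label{2bridge}

The group of a trivial two-string tangle is free on two meridians $\alpha,\beta$. Up to isotopy, the essential simple closed curves on its four-punctured boundary sphere are indexed by slopes, where the slope $\infty$ bounds a disk. A rational slope with denominator $d$ represents a cyclically reduced word $w$ of length $2d$, which is not a proper power. Up to conjugacy, inversion, and replacing $\beta$ by $\beta^{-1}$, the words with $d=1,2,3$ are
\begin{equation}\label{words}
\alpha\beta^{-1},\qquad \alpha\beta\alpha^{-1}\beta^{-1},\qquad \alpha\beta\alpha\beta^{-1}\alpha^{-1}\beta^{-1}.
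\end{equation}
Killing $w$ gives a two-bridge link group, in which $\alpha$ and $\beta$ are the {\em upper meridians}.

\begin{define}
Let $V\cong\ZZ_2\times\ZZ_2$ be generated by the automorphism that inverts $\alpha$ and $\beta$ and the one that exchanges them. In $\gen{\alpha,\beta}\rtimes V\cong V*\ZZ_2$, the word $w$ has a square root $v$. For $m\ge3$, the image of $\gen{\alpha,\beta}$ in $(V*\ZZ_2)/\nc{v^m}$ is called a {\em Heckoid group} \cite{ls}.
\end{define}

We need the following description of groups with two parabolic generators.

\begin{theorem}\label{parabolic}
Let $H$ be a Kleinian group generated by non-commuting parabolics $\alpha$ and $\beta$.
\begin{enumerate}
\item \cite{aopsy, alss} Suppose that $H$ is not free. Then, up to conjugacy and inversion, $\alpha,\beta$ are the upper or lower meridians of a hyperbolic two-bridge link group, or the upper meridians of a Heckoid group. Every cusp is the cusp of $\alpha$ or of $\beta$. Every Heckoid group is realized in this way; it is geometrically finite, and its convex core is bounded by totally geodesic turnovers.
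\item \cite{maskit-swarup, keen-series} Suppose that $H$ is free and geometrically finite. Then $\HH/H$ is the complement of a trivial tangle with meridians $\alpha,\beta$. If there are no other cusps, the convex core is bounded by a four-punctured sphere. Otherwise there is exactly one more cusp, generated by a word $w$ as above. The corresponding curve cuts the sphere into two pairs of pants, which form the totally geodesic boundary of the convex core.
\end{enumerate}
\end{theorem}

When the convex core is two-dimensional, we regard its boundary as its double. The fixed points of the conjugates of $w$ in (2) will be called {\em accidental}.

\begin{lemma}\label{finite}
The subgroup $H\subset G$ is geometrically finite.
\end{lemma}

\begin{proof}
(Compare \cite{sakai-sakuma}.) We may assume that $H$ is free and lies in a lattice. If it is geometrically infinite, then it is virtually a fiber group, by tameness \cite{agol-tame, cg} and the covering theorem \cite{canary}. So $H$ is the group of a surface of Euler characteristic $-1$, with $\alpha$ and $\beta$ peripheral. The only such surface whose group is generated by peripheral elements is a pair of pants. But then $H$ is Fuchsian, a contradiction.
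\end{proof}

We can now prove the converse statement in Theorem \ref{main}.

\begin{lemma}\label{examples}
For $t=2$, $1+i$, and $(1+i\sqrt7)/2$, the group $J_t$ is the rotation subgroup of $[3,\infty]$, $[3,3,\infty]$, and $[3,\infty,3]$, and the corresponding word in \eqref{words} equals $\mu^{-4}$. All the groups and generating pairs listed in Theorem \ref{main} occur.
\end{lemma}

\begin{proof}
The three words are evaluated by multiplying the matrices \eqref{matrices}. The group $J_t$ is generated by $\PSL(\ZZ)$ and its conjugate under $z\mapsto z+t$. Now $\PSL(\ZZ)$ is the rotation subgroup of the group generated by reflections in $\operatorname{Re}z=0$, $\operatorname{Re}z=1/2$, and $|z|=1$. This settles $t=2$. For $t=(1+i\sqrt7)/2$, add the mirror $|z-t|=1$, obtaining $[3,\infty,3]$. For $t=1+i$, add the mirror $\operatorname{Im}z=1/2$, obtaining $[3,3,\infty]$. This mirror exchanges the two modular groups. It meets $|z|=1$ at an angle $\pi/3$, so together they generate the whole rotation subgroup.

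Imposing $\mu^p=1$ replaces the label $\infty$ by $p$, and the resulting Coxeter groups are reflection groups in $\HH$. When $p$ is odd, $\mu$ becomes a power of $\mu^4$, so $\alpha$ and $\beta$ generate the rotation subgroup.

In case (1) of Theorem \ref{main}, a Fuchsian $J$ has a triangle group as quotient. Otherwise, double the convex core of $J$ along its boundary, if it has any. By Shimizu's lemma, the slopes $\alpha^p$ and $\beta^q$ have length more than $2\pi$ on disjoint cusps. The $2\pi$-theorem \cite{bh} and the orbifold theorem \cite{blp} show that the filled orbifold is hyperbolic. Its group contains $J/\nc{\alpha^p,\beta^q}$, with $\alpha$ and $\beta$ as primitive rotations.
\end{proof}

\section{Closed Axes}

Two facts about a compact orientable $3$-orbifold will be used; see \cite{bmp} for both. First, if it contains no bad $2$-suborbifold, then it is covered by a manifold \cite{blp}. Second, in a good orbifold, an incompressible orientable $2$-suborbifold is $\pi_1$-injective. This is a form of the equivariant loop theorem \cite{my}. Compressing disks are allowed to have one cone point.

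\begin{theorem}\label{closed}
If some line of $\cA$ is preserved by a loxodromic element of $\Gamma$, then $\HH/\Gamma$ is closed and its singular locus is the link $\cA/\Gamma$. In particular, $G$ is a torsion-free lattice.
\end{theorem}

\begin{proof}
We may assume that the line is the axis of $b$. Its image $e$ in $O=\HH/\Gamma$ is a circle, or an arc ending at vertices of type $(2,2,q)$. Erasing $e$ from the singular locus leaves an orbifold $O'$. Its group $\Gamma/\nc b$ is finite cyclic, generated by $a$.

Suppose that $O'$ contains a bad $2$-suborbifold. This is a sphere $F$ that meets the singular locus of $O'$ in one point, or in two points of different orders. Choose $F$ to have as few cone points as possible in $O$. It must meet $e$, since $O$ is good.

We claim that $F$ is incompressible in $O$. A compression would produce two spheres, each with fewer cone points than $F$. If the disk misses the singular locus of $O'$, one of the two is clearly bad in $O'$. Suppose instead that it meets this locus in a point $y$. Then either one sphere meets the locus only in $y$, or each has one further point. In the latter case, one of those points has a different order from $y$. So one sphere is always bad, contrary to our choice.

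If $F$ were spherical in $O$, it would bound the quotient of a ball. It would then be a sphere $S^2(q,q)$ around a subarc of $e$, or a sphere $S^2(2,2,q)$ around an endpoint, and neither is bad in $O'$. Thus $F$ lifts to a family of disjoint planes in $\HH$, and $\Gamma$ acts on the dual tree.

A non-trivial rotation that preserves one of these planes, and its sides, has exactly one fixed point on it. Hence the fixed subtree of a rotation consists of the regions and planes that meet its axis. In particular, all non-trivial powers of $a$ have the same fixed subtree, and likewise for $b$. Moreover, the axis of $b$ crosses infinitely many planes, each once, so a loxodromic along it fixes no vertex. The fixed subtrees of $a$ and $b$ are therefore disjoint. This forces $\Gamma=\gen a*\gen b$, a contradiction.

So $O'$ is good. Its group is finite, and the boundary of its compact core has no spherical components. It follows that $O'$ is closed and covered by a homotopy sphere. If $e$ is also the image of the axis of $a$, the group is trivial and $O'$ is non-singular. Otherwise, $a$ acts on the homotopy sphere with order $p$, and by Smith theory all its non-trivial powers fix the same circle. In both cases $O'$ has no edge of order $2$, so $e$ is a circle, and the theorem follows.
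\end{proof}

\section{Convex Hulls and Horoballs}

Fix a horoball system. We first measure how far $C$ can enter a horoball.

\begin{define}
A {\em crossing} of $B_x$ is a geodesic segment $\gamma\subset C$ whose endpoints lie on $\bdy B_x$. Its {\em defect} is
$$D=\int_\gamma\Bigl(1-\frac1h\Bigr)\,dz\ \in\CC.$$
\end{define}

Thus $D$ is parallel to the vector joining the endpoints of $\gamma$, and is shorter. Its length is the hyperbolic area of the vertical planar region between $\gamma$ and $\bdy B_x$. If $\gamma$ reaches height $\rho$, this area is $2\sqrt{\rho^2-1}-2\arccos(1/\rho)$.

\begin{lemma}\label{defect}
If $x\in\cP$ is not fixed by a parabolic element of $H$, then every crossing of $B_x$ has $|D|\le2\pi-2$.
\end{lemma}

\begin{proof}
A parabolic point of $G$ is not a conical limit point of $H$. So by Lemma \ref{finite}, $x$ is outside the limit set of $H$, and $C$ is bounded in our coordinates. The stabilizer of $x$ in $H$ is finite and normalizes $\gen{\mu_x}$, so it has order at most $2$.

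Suppose first that the convex core is bounded by totally geodesic turnovers. Then $C$ lies under one of its boundary planes, a hemisphere of some radius $\rho$. If this hemisphere meets $B_x$, it does so in a disk of area $2\pi(\rho-1)$. The disk maps at most two-to-one into a turnover of area at most $2\pi$. Hence $\rho\le3$, and $|D|<3.2<2\pi-2$.

By Theorem \ref{parabolic}, in the remaining case $H$ is free and $\bdy C/H$ is a four-punctured sphere of area $4\pi$. Here we use the involution. If $\tilde\tau$ met a horoball of the system, then $\tilde\psi$ would preserve that horoball, which would have to be centered at $x_\alpha$ or $x_\beta$. So $B_x$ is disjoint from the union $T$ of the $H$-translates of $\tilde\tau$ and their endpoints. The set $T$ is path-connected, because $\alpha$ and $\beta$ each fix an endpoint of $\tilde\tau$.

Let $\gamma$ be a crossing, and let $R$ be the vertical region between $\gamma$ and $\bdy B_x$. Let $\varphi$ be the Euclidean orthogonal projection to the plane of $R$. It preserves heights and does not increase hyperbolic area. We claim that every point $y$ in the interior of $R$ lies in $\varphi(C)$.

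Let $u$ be an endpoint of $\gamma$. Since $u\in C$, the limit set cannot lie entirely outside the hemisphere whose top is $u$. So some ray from $u$ to the limit set stays at height at most $1$. The ideal points of $T$ are dense in the limit set, so some ray from $u$ to $T$ stays below the height of $y$. We can therefore close $\gamma$ to a loop in the closure $\overline C$ by a path that stays below that height. The projection of this loop winds once around $y$. Since $\overline C$ is contractible, $y\in\varphi(C)$, as claimed.

For almost every such $y$, the line $\varphi^{-1}(y)$ meets $\bdy C$ at least twice. Hence
$$2|D|\le\area(\bdy C\cap B_x).$$
Now make the same projection with $x_\alpha$ at infinity and $\alpha=1$. The hull of an $\gen\alpha$-orbit of limit points contains the part of a vertical plane above height $1/2$. So $(\bdy C\cap B_{x_\alpha})/\gen\alpha$ has area at least $2$, and similarly for $\beta$. These two regions and $\bdy C\cap B_x$ embed disjointly in $\bdy C/H$. Therefore $2|D|+4\le4\pi$.
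\end{proof}

\begin{notation}
For a subgroup $J\subset G$, let $\cP_J=\{x\in\cP:\mu_x\in J\}$. Let $N_J$ be the normal subgroup of $J$ generated by the $\nu_x$ with $x\in\cP_J$.
\end{notation}

The condition we need on a horoball $B_x$ is that every crossing satisfy
\begin{equation}\label{condition}
|D-m\nu_x|>2\pi\quad\text{for all integers }m\ne0.
\end{equation}
Since $11-(2\pi-2)>2\pi$, this holds for the horoballs of Lemma \ref{defect}.

\begin{theorem}\label{filling}
Let $H\subset J\subset G$, where $J$ preserves $C$. Suppose that \eqref{condition} holds at every point of $\cP\setminus\cP_J$. If $B_x$ and $B_{x'}$ both meet $C$ and $x'\in Nx$, then $x'\in N_Jx$.
\end{theorem}

\begin{proof}
Call a non-trivial power of any $\nu_y$ a {\em letter}. Letters generate $N$ and are permuted by conjugation. Among all counterexamples, choose one in which $x$ is carried to $x'$ by a product of as few letters as possible, say $k\ge1$. Write $x_0=x$, $x_i=g_ix_{i-1}$ and $x_k=x'$, where $g_i$ is a letter fixing $y_i\in\cP$. By minimality the $x_i$ are distinct, and so $y_i\ne x_{i-1},x_i$. We will build a surface with $k$ punctures and estimate its area in two ways.

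Choose $u\in C\cap B_x$ and $u'\in C\cap B_{x'}$ so that the broken geodesic $\tilde I$ through $x,u,u',x'$ has both angles at least $\pi/2$. If $x$ is not a limit point of $H$, we take $u$ to be a highest point of $C$ in $B_x$. If it is a limit point, we arrange that the angle at $u$ is $\pi$. The same applies to $x'$. The quadrilateral $x,u,u',x'$ is then spanned by two geodesic triangles of total area at most $\pi$.

To this quadrilateral attach the ideal triangles $x_0x_{i-1}x_i$ for $2\le i\le k$ and $x_{i-1}y_ix_i$ for $1\le i\le k$. Glue the two sides at $y_i$ by $g_i$. The result is a disk $F$ with $k$ punctures and one ideal boundary point, together with a map $F\to\HH/N$. Counting triangles gives
\begin{equation}\label{upper}
\area(F)\le\pi+(2k-1)\pi=2\pi k.
\end{equation}

The boundary of $F$ is a line $I$, with preferred lift $\tilde I$. Thus every loop based on $I$ has a holonomy in $N$. A simple loop that encloses $j$ punctures gives a product of $j$ letters. The loop around all the punctures, suitably oriented, gives an element $g$ with $gx=x'$. If a simple loop with the same orientation encloses $j$ punctures and has holonomy $g'$, then $g$ is the product of $g'$ with $k-j$ letters, which may be placed on either side.

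Consider the preimage in $F$ of the cusps $B_y/\gen{\nu_y}$ of $\HH/N$. Let $U_i$ be the component that surrounds the $i$-th puncture. Minimality has three consequences.

First, the $U_i$ are distinct. Otherwise some $U_i$ contains a simple loop around exactly two punctures. Its holonomy is trivial or a single letter, so $g$ is a product of fewer than $k$ letters.

Second, suppose that $U_i$ meets $I$ at a point whose lift to $\tilde I$ lies in $B_y$. Then $y\notin\{x,x'\}\cup\cP_J$. Indeed, an arc in $U_i$ from that point to the puncture lets us write $g$ as a product of $k$ letters, of which the first or last, as we wish, fixes $y$. If $y=x$ or $y=x'$, this letter can be dropped. If $y\in\cP_J$, it lies in $N_J$ and preserves $C$, so it can be dropped after moving $x'$ by its inverse. Either way we get a shorter counterexample.

Third, $U_i\cap I$ is empty or connected. Otherwise $U_i$ contains the images of crossings of two distinct horoballs $B_y$ and $B_{y'}$ by the segment $uu'$. Join them by an embedded arc in $U_i$ that passes through the puncture. Together with a subarc of $I$, it encloses $j<k$ of the other punctures. Pushing the arc off the puncture in either direction gives a loop whose holonomy, or its inverse, carries $y$ to $y'$. The smaller loop encloses $j$ punctures. So $j\ge1$, and $y'\in N_Jy$ by minimality. Since the stabilizer of $y$ in $N$ is $\gen{\nu_y}$, the holonomy of the larger loop is then an element of $N_J$ times at most one letter. That loop encloses $j+1$ punctures. Hence $g$ is an element of $N_J$ times at most $k-j$ letters, which again contradicts minimality.

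We can now bound the area of $U_i$ from below. This region maps to a single cusp $B_y/\gen{\nu_y}$, and its puncture has holonomy $m\nu_y$ for some $m\ne0$. For a horizontal Euclidean coordinate $s$ of unit speed, let $\eta=(1-1/h)\,ds$. This form vanishes on $\bdy B_y$, and $d\eta=h^{-2}\,dh\wedge ds$ has hyperbolic norm $1$. The integral of $\eta$ around the puncture tends to the $s$-component of $m\nu_y$. By the observations above, the only other boundary term comes from at most one crossing, with $y\notin\cP_J$. Let $D$ be its defect, or $D=0$ if there is none. Stokes' theorem, with the best choice of $s$, gives
$$\area(U_i)\ \ge\ \Bigl|\int_{U_i}d\eta\,\Bigr|\ =\ |D\pm m\nu_y|\ >\ 2\pi.$$
Summing over the $k$ disjoint regions contradicts \eqref{upper}.
\end{proof}

\begin{corollary}\label{recognition}
Under the hypotheses of Theorem \ref{filling}, the map $J\to\Gamma$ induces an isomorphism $J/N_J\cong\Gamma$. Furthermore, if $B_x$ meets $C$, then $x$ is in the $J$-orbit of $x_\alpha$ or $x_\beta$.
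\end{corollary}

\begin{proof}
If $g\in J\cap N$, then $gx_\alpha\in N_Jx_\alpha$ by the theorem. Thus $g\in N_J\gen{\nu_{x_\alpha}}=N_J$. Since $G=NH$, the map is onto, and every $x\in\cP$ is $N$-equivalent to a point in the $H$-orbit of $x_\alpha$ or $x_\beta$. Apply the theorem once more.
\end{proof}

\section{Proof of Theorem \ref{main}}

The converse was proved in Lemma \ref{examples}, so it remains to identify $\Gamma$. We use the standard horoball system unless we say otherwise.

\begin{claim}
If no point of $\cP$ is accidental for $H$, then case $(1)$ of Theorem \ref{main} holds.
\end{claim}

\begin{proof}
By Theorem \ref{parabolic}, the parabolic points of $H$ in $\cP$ are the orbits of $x_\alpha$ and $x_\beta$. By Lemma \ref{defect}, Corollary \ref{recognition} applies with $J=H$, and gives $\Gamma\cong H/\nc{\alpha^p,\beta^q}$. Since $\Gamma$ is not the free product, $H$ is not free. The claim follows from Theorem \ref{parabolic}(1).
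\end{proof}

\begin{notation}
For the rest of the proof, $H$ is free and $x\in\cP$ is accidental. Its stabilizer in $H$ is generated by a word $w$ whose slope has denominator $d$. Let $\Pi_1$ and $\Pi_2$ be the boundary planes of $C$ through $x$, and let $\omega\ge0$ be the Euclidean distance between them. Their pants groups $\Delta_1$ and $\Delta_2$ generate $H$. We have $\Delta_i=\gen{w,\gamma_i}$, where $\gamma_i$ is conjugate to $\alpha^{\pm1}$ or $\beta^{\pm1}$.
\end{notation}

The isometric circles of $\Delta_i$ are centered on $\bdy\Pi_i$ and have radius at most $|w|/4$. If $\omega\ge|w|/2$, then ping-pong makes $H=\Delta_1*_{\gen w}\Delta_2$, which is free of rank three. Thus
\begin{equation}\label{width}
\omega<|w|/2.
\end{equation}

\begin{claim}
$w=\mu_x^{\pm4}$.
\end{claim}

\begin{proof}
Suppose first that $w$ is not a power of $\mu_x$. Then it maps to a loxodromic along a line of $\cA$, and $G$ is a torsion-free lattice by Theorem \ref{closed}. Expand the cusp of $x$ until it is maximal, and then expand the other cusp, if there is one. Every horoball is now tangent to another, so all translations have length at least $1$, and we have a horoball system.

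The torus of a maximal cusp has area at least $3.35$ \cite{cm}; see also \cite{ghmty}. In a totally geodesic pair of pants, the lengths of two disjoint cusps have product at most $4$, so $|w|\le4$. Hence the component of $\nu_x$ perpendicular to $w$ has length at least $11\cdot3.35/4>9$. For the defect of a crossing, that component is at most $\omega<2$. So \eqref{condition} holds at the accidental points, and Corollary \ref{recognition} applies with $J=H$. It places $x$ in the $H$-orbit of $x_\alpha$ or $x_\beta$, which is false.

Thus $w=\mu_x^{\pm j}$ for some $j\ge1$. Return to the standard system, and choose coordinates in which $\mu_x=1$. After translating and inverting if necessary, $\gamma_i=\left(\begin{smallmatrix}1&0\\4/j&1\end{smallmatrix}\right)$. Shimizu's lemma gives $j\le4$. If $j=3$, then $\mu_x\gamma_i^{-1}$ has trace $2/3$ and is elliptic of infinite order, which is impossible.

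If $j\le2$, then $\mu_x$ normalizes both $\Delta_i$, and hence $H$. So $J=\gen{H,\mu_x}$ preserves $C$, and Corollary \ref{recognition} places $x$ in the $J$-orbit of $x_\alpha$ or $x_\beta$. For $j=1$ this is false, since $J=H$. For $j=2$ it gives $\mu_x\in H$, which is also false.
\end{proof}

Put $J=\gen{H,\mu_x}$. This group is generated by $M_i=\gen{\mu_x,\gamma_i}$ for $i=1,2$. Each $M_i$ is a conjugate of $\PSL(\ZZ)$ that preserves $\Pi_i$ and its sides, and the Ford horodisks in $\Pi_i$ are cut out by standard horoballs. All parabolic points of $H$ are $J$-equivalent, so $p=q$.

\begin{claim}\label{hull}
$J$ preserves $C$.
\end{claim}

\begin{proof}
This is clear if $C$ is a plane, so assume $\omega>0$. We first show that no two $J$-translates $\Pi,\Pi'$ of the planes $\Pi_i$ cross. (For $(2,3,n)$ triangle groups, the analogous fact is due to Martin \cite{martin}.)

By Markov's theorem on indefinite binary forms, the modular translates of any geodesic reach heights with supremum at least $\sqrt5/2$. So the line $\Pi\cap\Pi'$ would have a segment of length $0.9$ in one of the Ford horoballs $B$ of $\Pi$. Then $B\cap\Pi'$ contains a disk of radius $0.45$. But every point of $\Pi'$ is within $\log(2/\sqrt3)<0.15$ of a Ford horoball of $\Pi'$. Since standard horoballs are disjoint, $B$ is one of these. Both planes are then vertical at $B$ and invariant under its meridian, so they are parallel, a contradiction.

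Next, no translate $\Pi$ separates $\Pi_1$ from $\Pi_2$. Such a plane would be vertical, say at distance $\omega_i$ from $\Pi_i$. The involution $z\mapsto-1/z$ of $M_i$ takes it to a hemisphere of diameter $1/\omega_i$, tangent to $\Pi_i$ on the side of $\Pi$. As this hemisphere cannot cross $\Pi$, we have $\omega_i\ge1$. Then $\omega\ge2$, contrary to \eqref{width}.

So $\Pi_1$ and $\Pi_2$ bound a common complementary region $R$ of the translates. It is invariant under $M_1$ and $M_2$, hence under $J$. We have $R\subset C$, because the boundary planes of $C$ are among the translates. We also have $C\subset\overline R$, because $\overline R$ is convex and $H$-invariant.
\end{proof}

\begin{claim}\label{denominator}
$d\le3$.
\end{claim}

\begin{proof}
If $C$ is a plane, then $d=1$. Otherwise, the stabilizer $S$ of $C$ in $\PSL(\CC)$ is discrete. It contains $J$, and it contains the group $\hat H=H\rtimes V\cong V*\ZZ_2$, where $V$ is generated by $\tilde\psi$ and the half-turn that exchanges $\alpha$ and $\beta$.

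The modular group is a maximal Fuchsian group, so $M_i$ is the full stabilizer of $\Pi_i$ in $S$. All cusps are $S$-equivalent, and $\tilde\psi$ exchanges the two boundary planes at $x_\alpha$. So $\bdy C/S$ is a single modular orbifold, of area $\pi/3$. It follows that $[S:H]=12$ and $[S:\hat H]=3$.

The compact core of $\HH/S$ is bounded by a sphere $S^2(2,2,2,3)$, the union of the modular orbifold and a cusp section $D^2(2,2)$. As $S$ is virtually free, the equivariant loop theorem compresses this sphere into $S^2(2,2,m)$ and $S^2(2,3,m)$. Here $m\ge2$, since the orbifold is good. A virtually free group contains no infinite triangle group, so both spheres bound quotients of balls. Finite subgroups of $S$ have order dividing $12$, which leaves
$$S=S_3*_{\ZZ_3}A_4\qquad\text{or}\qquad S=(\ZZ_2\times\ZZ_2)*_{\ZZ_2}S_3.$$

Let $X$ be the Bass--Serre tree of this splitting, and $\ell$ its translation length function. Since $\mu_x$ is conjugate to $\alpha^{\pm1}$, we have $\ell(w)=4\ell(\alpha)$. Compare $X$ with the tree $X_0$ of $\hat H=V*\ZZ_2$. The graph $X_0/H$ is a rose with petals $\alpha$ and $\beta$, each of length $2$, in which $w$ has length $4d$. Note that elements of order $3$ act transitively on the three cosets of $\hat H$.

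In the first case, $X/\hat H$ is therefore a single edge with trivial edge group, so $X=X_0$. Then $4d=8$, and $d=2$.

In the second case, $S_3$ is transitive on the cosets, while $\ZZ_2$ and $\ZZ_2\times\ZZ_2$ have orbits of sizes $1$ and $2$. So $X/\hat H$ is a path of two edges, giving the splitting $V*_{\ZZ_2}\ZZ_2*\ZZ_2$. Collapsing the first edge yields $X_0$. Thus $X/H$ is obtained from the rose by expanding its vertex to a segment of length $2$, and
$$4d\le\ell(w)=4\ell(\alpha)\le16.$$
If $d=4$, then $X/H$ is a theta graph and $w$ avoids the new segment. The rest of the graph is a circle carrying $\alpha\beta^{\pm1}$, so $w$ would be a proper power. Hence $d\le3$.
\end{proof}

\begin{claim}
Case $(2)$ of Theorem \ref{main} holds.
\end{claim}

\begin{proof}
By Claim \ref{denominator}, we may take $w$ to be one of the words \eqref{words}. Lift $\alpha$ and $\beta$ to matrices of trace $2$. The number $\zeta=\tr(\alpha\beta)-2$ determines the pair up to conjugacy, and the three words have traces
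$$2-\zeta,\qquad 2+\zeta^2,\qquad 2-\zeta(1+\zeta)^2.$$
Now $\tr w=\pm2$. The value $\zeta=0$ makes $H$ elementary, and $\zeta=\pm1$ makes it the modular group, which is not free. Up to complex conjugation, the remaining solutions are $\zeta=4$, $2i$, and $(-3+i\sqrt7)/2$. The matrices \eqref{matrices} have $\zeta=t^2$, so these are the three values of $t$ in the theorem. A parabolic has a unique fourth root, so Lemma \ref{examples} identifies $J$ with $J_t$.

By Claim \ref{hull} and Lemma \ref{defect}, Corollary \ref{recognition} applies to $J$. It gives $\Gamma\cong J_t/\nc{\alpha^p,\beta^p}$.

Finally, $\mu_x^2$ normalizes both $\Delta_i$, so $H'=\gen{H,\mu_x^2}$ contains $H$ with index $2$. Since $\mu_x^2\notin H$, we have $\mu_x\notin H'$. If $p$ were even, then $HN_J\subset H'\ne J$, and $a$ and $b$ would not generate $\Gamma$. Therefore $p$ is odd.
\end{proof}

\end{document}
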